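\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\rH}{\mathrm H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\sG}{\mathsf G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fN}{\mathfrak N}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\cs}{\mathrm{cs}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gi}{G_{k_\infty}}
\DeclareMathOperator{\tr}{tr}
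\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Chern--Simons functionals and arithmetic local systems]{Chern--Simons functionals, volume,\\ and arithmetic $\ell$-adic local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a canonical analytic function on the space of $\ell$-adic local systems of a smooth curve to each Galois automorphism that fixes the $\ell$-power roots of unity. These functions generate the Galois flow. They extend the Hamiltonian potentials of Pappas to non-proper curves, all primes, all reductive groups and all residual representations. For a projective curve, the critical value at an arithmetic local system is one sixth of its $\ell$-adic volume, which answers a question of Pappas. Over a finitely generated field of characteristic zero, and for odd $\ell$, the semisimple common critical points with quasi-unipotent local monodromy are exactly the semisimple arithmetic local systems. Thus such a local system descends to a finite extension of the ground field as soon as it descends to the cyclotomic extension.
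\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper concerns the Galois action on the space of $\ell$-adic local systems of an algebraic curve. We construct canonical functions that generate this action, and we determine their critical points and critical values.

We begin with the topological model. The moduli space of flat connections on a closed surface is symplectic \cite{AB,Go}. Given a diffeomorphism $\sigma$ of the surface, a path of flat connections from $\rho$ to $\sigma^*\rho$ defines a connection on the mapping torus. Its Chern--Simons invariant is the symplectic action of the path \cite{Fr}. The critical points of the Chern--Simons functional are the flat connections on the mapping torus, and the critical values are their complex volumes. The search for arithmetic versions of this picture was initiated by Kim \cite{Ki}.

Now let $X$ be a smooth curve over a field $k$ of characteristic $\ne\ell$, and put $k_\infty=k(\zeta_{\ell^\infty})$. Pappas \cite{P} considers the rigid analytic space $\cD$ of deformations, with fixed determinant, of a representation $\bar\rho_0:\pi_1(\bar X)\to\GL_d(\F)$ that extends to $\pi_1(X)$. He assumes:
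\[
(*)\qquad X\text{ is projective},\quad \ell\nmid 2d,\quad \bar\rho_0\text{ is absolutely irreducible}.
\]
He shows that $\cD$ is symplectic and that each $\sigma\in\Gi$ generates a flow with a Hamiltonian $V_\sigma$, determined up to a constant. The common critical points of the $V_\sigma$ are the local systems that descend to a finite extension of $k_\infty$ \cite[\S6.3]{P}. By a separate construction, using the $\ell$-adic regulator, he attaches to a local system $\rho$ on $X$ a volume $\Vol(\rho)$, which is a homomorphism on $\Gi$. At the end of \cite[\S6.3]{P} he asks whether
\[
V_\sigma(\rho)=A(\sigma)\cdot\Vol(\rho)(\sigma)+A'(\sigma)
\]
for constants $A(\sigma)$, $A'(\sigma)$ that do not depend on $\rho$.

We strengthen this in three ways. First, we remove $(*)$. For every $\sigma\in\Gi$ and every continuous $\rho:\pi_1(\bar X)\to\GL_d(B)$, with $B$ a Banach algebra, we define an element $\CS_\sigma(\rho)\in B$. After passing to a cover of the curve and a power of $\sigma$, it is an action integral
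\[
\Phi(\rho\, b)-\int_0^1\Theta_{\partial_t}(\rho_t\, c)\,dt .
\]
Here $c$ is a fundamental chain, $\partial b=\sigma c-c$, the family $\rho_t$ interpolates the $\rho\circ\sigma^n$, and $\Phi$, $\Theta$ are explicit cochains. The functions $\CS_\sigma$ involve no constant of integration and are Galois equivariant. For every reductive group they generate the Galois flow, and their common critical points are the local systems with finite $\Gi$-orbit (Theorem \ref{main}).

Second, for projective $X$ and a local system $\rho$ on $X$ we prove
\[
\Vol(\rho)(\sigma)=6\,\CS_\sigma(\rho)
\]
(Theorem \ref{volume}). So the question above has a positive answer, with $A(\sigma)=\pm1/6$. The same formula defines a volume for local systems on affine curves (Theorem \ref{affine}).

Third, we remove the cyclotomic extension from the description of the critical locus. Let $k$ be finitely generated over $\Q$ and let $\ell$ be odd. For a semisimple $\rho$ with quasi-unipotent monodromy at the cusps, we prove
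\[
d\CS_\sigma(\rho)=0\ \text{ for all }\sigma\in\Gi\iff \rho\text{ descends to a finite extension of }k
\]
(Theorem \ref{arith}). In rank one and for projective $X$ over a number field, this amounts to the finiteness of the $\ell$-primary torsion of the Jacobian over cyclotomic extensions, proved by Imai and Ribet \cite{Im,Ri}. Over a number field we also show that an arithmetic point of $\cD$ is a non-degenerate critical point for almost all $\sigma$ near the identity. For such $\sigma$, the vanishing cycle invariant of \cite[\S6.4]{P} equals $1$ (Corollary \ref{morse}).

Several of the ideas come from earlier work. The flow is obtained by Poonen's interpolation \cite{Po}, as in \cite{Li} and \cite{P}. The cochain $\Phi$ is, up to a factor, the regulator cocycle of Hamida and Choo--Snaith \cite{ChS} used in \cite{P}. Its variation is computed by the usual Chern--Simons identities; simplicial forms were applied to Goldman's form by Weinstein \cite{We}. For unipotent completions, logarithms of mapping classes appear as Hamiltonians in the work of Kawazumi--Kuno \cite{KK}. Symplectic structures on more general moduli of $\ell$-adic local systems are constructed in \cite{Pr}. Lemma \ref{fixed} adapts arguments of de Jong \cite{dJ} and Litt \cite{Li}. The problem of finding periodic points in Frobenius-stable closed subsets was posed by Esnault--Kerz \cite{EK}, and the Appendix supplies the algebraic statement about it that we need.

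The prime $\ell=2$ is excluded from Theorem \ref{arith} only because we use Gaitsgory's theorem on de Jong's conjecture. We do not compute any volume numerically. Computations of related classes by $\ell$-adic Hodge theory have been announced by Pan and Petrov.

\medskip
\noindent{\bf Notations:} The prime $\ell$ is arbitrary unless we say otherwise. The field $k$ has characteristic $\neq\ell$. We take it perfect, since passing to the perfect closure changes no fundamental group. We write $G_k$ for its absolute Galois group and $\chi$ for the cyclotomic character, so that $\Gi=\ker\chi$. We fix a generator of $\Z_\ell(1)$.

The curve $X$ is smooth and geometrically connected, with $\bar X=X_{\bar k}\not\simeq\mathbb P^1$. At each of its cusps, if there are any, we fix a non-zero tangent vector defined over the residue field. We put $\Gamma=\pi_1(\bar X,\bar x)$ with $\bar x\in X(\bar k)$. The open subgroup of $G_k$ that fixes $\bar x$ acts on $\Gamma$.

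We denote by $E$ a finite extension of $\Q_\ell$, with integers $\cO$, and by $\sG\subset\GL_d$ a reductive subgroup over $E$. The form $\tr(ab)$ is non-degenerate on its Lie algebra $\fg$. Finally, $B$ is a commutative $\Q_\ell$-Banach algebra with unit ball $B^\circ$, and $K(B)=1+\ell^3\mathrm M_d(B^\circ)$. Representations, cochains and derivations are continuous.

\section{Preliminaries}

We collect what we need about integration, fundamental chains and flows.

\subsection{Integration over simplices}
Put $B\{t_1,\dots,t_n\}=B\langle\ell t_1,\dots,\ell t_n\rangle$, with the Gauss norm, so that $\|t_i\|=\ell$. The rational number
\[
\int_{\Delta^n}t_1^{a_1}\cdots t_n^{a_n}\,dt_1\cdots dt_n=\frac{a_1!\cdots a_n!}{(a_1+\dots+a_n+n)!}
\]
has $\ell$-adic absolute value at most $\ell^{a_1+\dots+a_n+n}$. Hence $\int_{\Delta^n}$ extends to a bounded $B$-linear functional on $B\{t_1,\dots,t_n\}$. Stokes' formula holds, because polynomials are dense. We often use the \emph{identity principle}: an element of $B\{t\}$ that vanishes at all positive multiples of some integer $N\geq1$ is zero.

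\subsection{Fundamental chains}\label{chains}
Let $Y\to\bar X$ be a connected finite \'etale cover, of degree $\deg Y$. Let $y$ be a cusp of $Y$, with ramification index $e$ over a cusp of $\bar X$. At the latter take a parameter $w$ such that $dw$ has value $1$ on the fixed tangent vector. Choose a parameter $s$ at $y$ with $w=s^e(1+O(s))$. Taking points over $\bigcup_n\bar k(\!(s^{1/\ell^n})\!)$ gives a tangential base point for the pro-$\ell$ covers of $Y$, which depends only on $ds$ \cite[\S15]{D2}.

Let $\Pi$ be the pro-$\ell$ fundamental groupoid of $Y$ whose objects are one such base point at each cusp and a finite non-empty set of $\bar k$-points. Its vertex groups are isomorphic to the finitely generated pro-$\ell$ group $P=\pi_1(Y)^{(\ell)}$. Let $\Lambda\subset\Pi$ be the disjoint union of the inertia groups at the cusps, and let $\gamma_y$ be their generators given by the generator of $\Z_\ell(1)$.

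An open subgroup of $G_k$ acts on $\Pi$. It fixes the objects and acts on $\Lambda$ through $\chi$. On a small enough open subgroup of $\Gi$, the action depends neither on the model of $Y$ nor on the choice of $s$. Indeed, $ds$ is unique up to a root of unity, and the $\ell$-power roots of a root of unity lie in a finite extension of $k_\infty$.

Let $C_\bullet(\Pi)$ be the completed bar complex, so that $C_n(\Pi)$ consists of the $\Z_\ell$-valued measures on composable $n$-tuples. The group $P$ is a pro-$\ell$ surface group of positive genus if $Y$ is projective, and is free otherwise. Thus $\rH_3(\Pi)=0$, while $\rH_2(\Pi)$ is $\Z_\ell(1)$ in the first case and $0$ in the second. A \emph{fundamental chain} is an element $c\in C_2(\Pi)$ which is a cycle representing the generator in the first case, and satisfies $\partial c=\sum_y[\gamma_y]$ in the second. It exists and is unique up to boundaries. So if $\sigma\in\Gi$ acts on $\Pi$, we have
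\[
\sigma c-c=\partial b_\sigma
\]
with $b_\sigma\in C_3(\Pi)$ unique up to boundaries. The class of $b_\sigma$ is continuous in $\sigma$, since $\partial:C_3/\partial C_4\to C_2$ is a continuous injection of compact groups.

Put $\mathcal N=\partial C_3(\Pi)+C_2(\Lambda)$. Modulo $\mathcal N$, a cover $Y'\to Y$ of degree $n$ takes a fundamental chain to $n$ times a fundamental chain. Transport by $\tau\in G_k$ takes it to $\chi(\tau)$ times a fundamental chain. In the affine case both facts follow by comparing boundaries in $\rH_1(\Lambda)$ and using $\rH_2(\Pi)=0$.

Let $\rho:\Pi\to\GL_d(B)$ be a representation, that is, a multiplicative map. For $1$-cocycles $u,v$ with values in its adjoint, let $\langle u,v\rangle_c$ be the value on $c$ of the $2$-cocycle
\[
\tr(u\cup v):[\gamma|\gamma']\mapsto\tr\big(u(\gamma)\rho(\gamma)v(\gamma')\rho(\gamma)^{-1}\big).
\]
Since $\partial c$ is supported on $\Lambda$, the Leibniz rule gives:
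\begin{equation}\label{vanish}
\langle u,v\rangle_c=0\ \text{ if one of $u,v$ vanishes on $\Lambda$ and the other is a coboundary.}
\end{equation}

For $\rho:\Gamma\to\sG(E)$, let $\rH^1_!(\bar X,\fg)\subset\rH^1(\bar X,\fg)$ consist of the classes that are trivial on every inertia group. These are the first order deformations that preserve the conjugacy classes of the local monodromy. Choose $Y$ on which $\rho$ has pro-$\ell$ image. The pull-backs of two such classes are represented by cocycles $u,v$ on $\Pi$ that vanish on $\Lambda$, and we put
\[
\omega(u,v)=(\deg Y)^{-1}\langle u,v\rangle_c .
\]
Up to sign, this is the Poincar\'e pairing on the first cohomology of $j_*\fg$, where $j$ is the inclusion of $\bar X$ in its smooth completion. It is non-degenerate \cite[Th\'eor\`eme 1.3]{D3}.

\subsection{The flow}\label{flow}
We treat two cases together.
\begin{itemize}
\item[(i)] $\Pi$ is as above, and $\rho:\Pi\to K(B)$ is a representation.
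\item[(ii)] $Y$ is Galois, $\Pi$ stands for the group $\Gamma_Y=\Gamma/\ker(\pi_1(Y)\to P)$, and $\rho:\Gamma_Y\to\GL_d(B^\circ)$ maps $P$ into $K(B)$.
\end{itemize}
Let $\Pi/P$ be the finite groupoid or group obtained by killing $P$, and let $\fn$ be the kernel of $\Z_\ell[\![\Pi]\!]\to(\Z/\ell^3)[\Pi/P]$. Since $P$ is finitely generated, $\fn^2$ is open. Call $\sigma\in G_k$ \emph{small} if it acts on $\Pi$ and acts trivially on $\Z_\ell[\![\Pi]\!]/\fn^2$. The small elements form an open subgroup.

For small $\sigma$ the identity $(\sigma-1)(ab)=(\sigma-1)a\cdot\sigma b+a\cdot(\sigma-1)b$ gives $(\sigma-1)\fn^i\subset\fn^{i+1}$. Regard $\rho$ as an algebra homomorphism, to block matrices in case (i). It has norm at most $\ell^{-3i}$ on $\fn^i$. Consider
\[
\rho_t(\gamma)=\sum_{i\ge0}\binom ti\,\rho\big((\sigma-1)^i\gamma\big).
\]
In $B\{t\}$ we have $\|\binom ti\|\le\ell^{2i}$, so for $i\geq 1$ the $i$-th term has norm at most $\ell^{-i-3}$. The series therefore converges over $B\{t\}$, uniformly in $\gamma$ and $\sigma$. We have $\rho_t\equiv\rho \bmod\ell^4$, and $\rho_n=\rho\circ\sigma^n$ for integers $n\geq0$.

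By the identity principle, $\rho_t$ is a representation, $\rho_{t+1}=\rho_t\circ\sigma$, and the flow of $\sigma^N$ is $\rho_{Nt}$. If $\rho$ has values in $\sG$, so does $\rho_t$. The \emph{velocity} $\xi_\sigma=\dot\rho_0\,\rho^{-1}$ is a cocycle, continuous in $\sigma$. In case (i), if $\chi(\sigma)=1$, then $\rho_t|_\Lambda$ is independent of $t$ and $\xi_\sigma$ vanishes on $\Lambda$.

Any $\rho:\Gamma\to\sG(E)$ falls under (ii), for a suitable basis and a suitable $Y$. For arbitrary $\sigma\in G_k$ we put $[\xi_\sigma]=N^{-1}[\xi_{\sigma^N}]\in\rH^1(\bar X,\fg)$, where $\sigma^N$ is small.

\begin{prop}\label{orbit}
Let $\rho:\Gamma\to\sG(E)$ be a representation and $S\subset G_k$ a closed subgroup. The following are equivalent:
\begin{itemize}
\item[a)] $[\xi_\sigma]=0$ for all $\sigma\in S$;
\item[b)] the $\sG(\bar\Q_\ell)$-conjugacy class of $\rho$ has a finite $S$-orbit.
\end{itemize}
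If $\rho$ is semisimple, they are also equivalent to:
\begin{itemize}
\item[c)] $\rho$ extends to $\pi_1(X_{k'})\to\sG(E)$, for a field $k'$ with $G_{k'}$ open in $S$.
\end{itemize}
\end{prop}

\begin{proof}
Assume (b), and let $\sigma\in S$ be small. Evaluate representations on topological generators $\gamma_1,\dots,\gamma_r$ of $\Gamma_Y$. For some $N$, all $\rho_{Nn}$ lie in the conjugacy class $O\subset\sG^r$ of $\rho$. By the identity principle, $\rho_t$ lies in the Zariski closure of $O$. As $O$ is open in its closure, $\dot\rho_0$ is tangent to $O$. So $\xi_\sigma$ is a coboundary, and (a) holds.

Assume (a), and choose a complement $\fg'$ to $\mathfrak z=\fg^\Gamma$ in $\fg$. For small $\sigma\in S$ there is a unique $a_\sigma\in\fg'$ with $\dot\rho_0=[a_\sigma,\rho]$. It is continuous in $\sigma$, and $a_1=0$. Composing with $\sigma^n$ gives $\dot\rho_n=[a_\sigma,\rho_n]$. Hence $\dot\rho_t=[a_\sigma,\rho_t]$, and $\rho_t=e^{ta_\sigma}\rho\, e^{-ta_\sigma}$ as formal series. For $\sigma$ near $1$ we may set $t=1$. We get $\rho\circ\sigma=h_\sigma\rho h_\sigma^{-1}$ with $h_\sigma=e^{a_\sigma}$, and (b) follows.

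Suppose in addition that $\rho$ is semisimple, so that the Zariski closure $M$ of its image is reductive. Take for $\fg'$ the sum of the non-trivial isotypic components of $M$. All powers of $h_\sigma$ normalize $M$, and by complete reducibility the normalizer of $M$ has Lie algebra $\operatorname{Lie}M+\mathfrak z$. So $a_\sigma$ lies in $\fg'\cap\operatorname{Lie}M$, which is an ideal of $\operatorname{Lie}M$. A small compact Lie subgroup $L\subset \sG(E)$ with this Lie algebra meets the centralizer of $M$ trivially. For $\sigma$ in an open subgroup $S'\subset S$, the element $h_\sigma$ is thus the only element of $L$ that conjugates $\rho$ to $\rho\circ\sigma$. Hence $\sigma\mapsto h_\sigma$ is a homomorphism, and it extends $\rho$ to $\Gamma\rtimes S'$. This gives (c). Clearly (c) implies (b).
\end{proof}

\section{The Chern--Simons functional}

In this section we define $\CS_\sigma$ and compute its derivative.

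\subsection{The regulator cocycle and its variation}
For $g_0,\dots,g_n\in K(B)$, put $t_0=1-t_1-\dots-t_n$ and $\nu=\sum t_ig_i$. This matrix is invertible over $B\{t_1,\dots,t_n\}$. The form $\alpha=\nu^{-1}d\nu$, where $d$ is $B$-linear, satisfies $d\alpha=-\alpha^2$. It is unchanged by a common left translation of the $g_i$, and it is compatible with restriction to faces. For a derivation $D$ of $B$ we get $B$-valued cochains on $K(B)$:
\[
\Phi=\frac16\int_{\Delta^3}\tr(\alpha^3),\qquad \Theta_D=\frac12\int_{\Delta^2}\tr(\alpha\wedge D\alpha).
\]
As usual, $[g_1|g_2|\cdots]$ corresponds to $(1,g_1,g_1g_2,\dots)$. We also have the adjoint cocycle $u_D(g)=Dg\cdot g^{-1}$. Write $\delta$ for the coboundary.

\begin{lemma}\label{identities}
We have $\delta\Phi=0$ and $D\Phi=\delta\Theta_D$. If $D$ and $D'$ commute, then
\[
D\Theta_{D'}-D'\Theta_D=\tr(u_D\cup u_{D'})+\delta\Xi
\]
for a $1$-cochain $\Xi$ such that $\Xi(g)=0$ whenever $Dg=0$.
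\end{lemma}

\begin{proof}
From $d\alpha=-\alpha^2$ and the cyclicity of the trace we get
\[
d\tr(\alpha^3)=0,\qquad d\tr(\alpha\wedge D\alpha)=\tr(\alpha^2\wedge D\alpha)=\tfrac13D\tr(\alpha^3).
\]
Stokes' formula gives the first two identities.

Put $w=D\nu\cdot\nu^{-1}$ and $w'=D'\nu\cdot\nu^{-1}$. Then $D\alpha=\nu^{-1}(dw)\nu$, so
\[
D\Theta_{D'}-D'\Theta_D=\int_{\Delta^2}\tr(D\alpha\wedge D'\alpha)=\int_{\Delta^2}\tr(dw\wedge dw').
\]
Let $\bar w=\sum t_iu_D(g_i)$ and $\bar w'=\sum t_iu_{D'}(g_i)$. Left translation by $g$ sends $w$ to $u_D(g)+gwg^{-1}$, and does the same to $\bar w$. So the $1$-form
\[
\beta=\tr\big((w-\bar w)\,dw'-(w'-\bar w')\,d\bar w\big)
\]
is invariant. It is compatible with faces, and $d\beta=\tr(dw\wedge dw')-\tr(d\bar w\wedge d\bar w')$. Finally, by the cocycle relation,
\begin{align*}
\int_{\Delta^2}\tr(d\bar w\wedge d\bar w')&=\tfrac12\tr(u_D\cup u_{D'})-\tfrac12\tr(u_{D'}\cup u_D)\\
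&=\tr(u_D\cup u_{D'})+\tfrac12\,\delta\tr(u_Du_{D'}).
\end{align*}
We can therefore take $\Xi=\int_{\Delta^1}\beta+\frac12\tr(u_Du_{D'})$. If $Dg=0$, then $w=\bar w=0$ on the simplex $(1,g)$, and $\Xi(g)=0$.
\end{proof}

\subsection{The action integral}
Let $\rho:\Pi\to K(B)$ be a representation, and let $\sigma\in\Gi$ be small. Let $c$ be congruent modulo $\mathcal N$ to a $\Z_\ell$-multiple of a fundamental chain, and write $\sigma c-c=\partial b_\sigma$. We set
\begin{equation}\label{action}
\cs(c,\sigma;\rho)=\Phi(\rho\,b_\sigma)-\int_0^1\Theta_{\partial_t}(\rho_t\,c)\,dt\ \in B .
\end{equation}
Here $\Theta_{\partial_t}$ is formed over $B\{t\}$, and cochains are integrated against the measures $b_\sigma$ and $c$. Since $\delta\Phi=0$, the choice of $b_\sigma$ does not matter. The expression is linear in $c$. It is compatible with continuous homomorphisms of Banach algebras and with equivariant maps of groupoids.

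A \emph{gauge transformation} is a family $g=(g_o)$ in $\GL_d(B)$, indexed by the objects of $\Pi$. It acts by $(g\cdot\rho)(\gamma)=g_o\rho(\gamma)g_{o'}^{-1}$ for a path $\gamma$ from $o'$ to $o$.

\begin{prop}\label{local}
\begin{itemize}
\item[1)] $\cs(c,\sigma;\rho)$ depends only on $c$ modulo $\mathcal N$.
\item[2)] $\cs(c,\sigma^N;\rho)=N\,\cs(c,\sigma;\rho)$ for $N\geq1$.
\item[3)] $D\,\cs(c,\sigma;\rho)=\langle\xi_\sigma,D\rho\cdot\rho^{-1}\rangle_c$ for every derivation $D$ of $B$.
\item[4)] If $g\cdot\rho$ also has values in $K(B)$, then $\cs(c,\sigma;g\cdot\rho)=\cs(c,\sigma;\rho)$.
\end{itemize}
\end{prop}

\begin{proof}
(1) If $c\in C_2(\Lambda)$, both terms of \eqref{action} vanish. If $c=\partial e$, take $b_\sigma=\sigma e-e$. By Lemma \ref{identities},
\[
\Phi(\rho\,b_\sigma)=\int_0^1\partial_t\Phi(\rho_te)\,dt=\int_0^1\Theta_{\partial_t}(\rho_tc)\,dt .
\]

(2) Take $b_{\sigma^N}=\sum_{i<N}\sigma^ib_\sigma$, and cut the integral over $[0,N]$ into $N$ parts. Since $\rho_{t+i}=\rho_t\circ\sigma^i$, we get $\cs(c,\sigma^N;\rho)=\sum_{i<N}\cs(\sigma^ic,\sigma;\rho)$. Now use (1).

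(3) Extend $D$ to $B\{t\}$ by $Dt=0$. We have
\[
D\Phi(\rho\,b_\sigma)=\Theta_D(\rho_1c)-\Theta_D(\rho_0c)=\int_0^1\partial_t\Theta_D(\rho_tc)\,dt.
\]
Hence $D\,\cs(c,\sigma;\rho)$ is the integral of $(\partial_t\Theta_D-D\Theta_{\partial_t})(\rho_tc)$. Apply the last identity of Lemma \ref{identities} to the pair $(\partial_t,D)$. The term $\Xi(\rho_t\,\partial c)$ vanishes, because $\rho_t|_\Lambda$ is constant. So the integrand is
\[
f(t)=\langle\dot\rho_t\rho_t^{-1},D\rho_t\cdot\rho_t^{-1}\rangle_c .
\]
Now $f(t+1)$ is the value of the same $2$-cocycle on $\sigma c=c+\partial b_\sigma$. Thus $f(t+1)=f(t)$, and $f$ is the constant $f(0)$ by the identity principle.

(4) Suppose first that all $g_o$ lie in $K(B)$. Put $g_s=1+s(g-1)$, over $B\langle s\rangle$, and apply (3) to $g_s\cdot\rho$ and $\partial_s$. The second cocycle in the pairing is a coboundary, so the derivative is zero by \eqref{vanish}. This settles the first case. Using it, we may assume in general that both representations are trivial on chosen paths from one object to all the others. Then all $g_o$ are equal. The forms $\alpha$ and $\partial_t\alpha$ are conjugated by this one matrix, and the traces do not change.
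\end{proof}

\subsection{The functional and its critical points}
Let $\rho:\Gamma\to\GL_d(B)$ be any representation, and let $\sigma\in\Gi$. Choose $Y$ with $\rho(\pi_1(Y))\subset K(B)$. Compact subgroups of $K(B)$ are pro-$\ell$, so the restriction factors through $P$. Extend it to $\Pi\to K(B)$ by sending chosen paths between the objects to $1$. Choose $N\geq1$ with $\sigma^N$ small and a fundamental chain $c$. Define
\[
\CS_\sigma(\rho)=\frac{\cs(c,\sigma^N;\rho)}{N\deg Y}\in B .
\]
By Proposition \ref{local}, this is independent of $c$, of $N$ and of the extension to $\Pi$. By part (1) of that proposition and \S\ref{chains}, it does not change if we add base points or pass to a cover of $Y$. So it is independent of all choices.

For $\rho$ with values in $\sG(E)$ and a cocycle $u$, define $d\CS_\sigma(u)$ by
\[
\CS_\sigma((1+\epsilon u)\rho)=\CS_\sigma(\rho)+\epsilon\,d\CS_\sigma(u)\quad\text{in }E[\epsilon]/(\epsilon^2).
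\]
We call $\rho$ a \emph{critical point} of $\CS_\sigma$ if $d\CS_\sigma$ vanishes on $\rH^1_!(\bar X,\fg)$. For projective $X$ this means that it vanishes on all first order deformations.

\begin{thm}\label{main}
\begin{itemize}
\item[1)] $\CS_\sigma(\rho)$ is functorial in $B$, invariant under conjugation of $\rho$, and continuous in $\sigma\in\Gi$. For $n\ge1$ and $\tau\in G_k$,
\[
\CS_{\sigma^n}=n\,\CS_\sigma,\qquad \CS_{\tau\sigma\tau^{-1}}(\rho\circ\tau^{-1})=\chi(\tau)^{-1}\CS_\sigma(\rho).
\]
\item[2)] For $\rho:\Gamma\to\sG(E)$ we have $[\xi_\sigma]\in\rH^1_!(\bar X,\fg)$, and on this space
\[
d\CS_\sigma=\omega([\xi_\sigma],-).
\]
\item[3)] Let $S\subset\Gi$ be a closed subgroup. Then $\rho$ is a critical point of all $\CS_\sigma$, $\sigma\in S$, if and only if its conjugacy class has a finite $S$-orbit. For semisimple $\rho$, this holds if and only if $\rho$ extends to $\pi_1(X_{k'})\to\sG(E)$ with $G_{k'}$ open in $S$.
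\end{itemize}
\end{thm}

\begin{proof}
The last formula in (1) follows by transport of structure, since $\tau$ multiplies fundamental chains by $\chi(\tau)$ modulo $\mathcal N$. Continuity follows from that of $b_\sigma$ and $\rho_t$, as one $N$ serves for all $\sigma$. The rest of (1) follows from the construction and Proposition \ref{local}.

The pull-back of $[\xi_\sigma]$ to $Y$ is represented by a multiple of the velocity on $\Pi$, which vanishes on $\Lambda$. Restriction to an open subgroup of an inertia group is injective on cohomology with $E$-coefficients. Hence $[\xi_\sigma]\in\rH^1_!$. The formula in (2) is Proposition \ref{local} (3) for the derivation $\epsilon\partial_\epsilon$ of $E[\epsilon]/(\epsilon^2)$.

Since $\omega$ is non-degenerate, $\rho$ is critical for $\CS_\sigma$ exactly when $[\xi_\sigma]=0$. So (3) follows from Proposition \ref{orbit}.
\end{proof}

By functoriality, $\CS_\sigma$ is a rigid analytic function on the generic fiber of any Noetherian deformation ring of $\Gamma$ that carries a universal representation. The fiber may be singular, and the residual representation is arbitrary.

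\section{Critical values and volume}

\subsection{Projective curves}
Let $X$ be projective and let $\rho:\pi_1(X)\to\GL_d(\cO)$ be a representation. We recall the volume from \cite[\S\S3.2--3.4, 4.2]{P}. Let
\[
F_h[g_1|\cdots|g_n]=\sum_{r=0}^n(-1)^r[g_1|\cdots|g_r|h^{-1}|hg_{r+1}h^{-1}|\cdots|hg_nh^{-1}].
\]
For a cycle $z$ we have $\partial F_h(z)=hzh^{-1}-z$. Lift $\sigma\in\Gi$ to $\tilde\sigma\in\pi_1(X)$. Let $c$ be a fundamental cycle of $\Gamma$, and write $\tilde\sigma c\tilde\sigma^{-1}-c=\partial b$. Then
\begin{equation}\label{defvol}
\Vol(\rho)(\sigma)=\mathfrak r\big(\rho\,b-F_{\rho(\tilde\sigma)}(\rho\,c)\big).
\end{equation}
Here $\mathfrak r$ is a $3$-cocycle on $\GL_d(\cO)$ which equals $\int_{\Delta^3}\tr(\alpha^3)$ on the principal congruence subgroup. In particular $\mathfrak r=6\Phi$ on $K(E)$. The right side of \eqref{defvol} is a homomorphism in $\sigma$. It does not depend on the lift, and it depends on the cycle $c$ linearly, through its homology class.

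\begin{thm}\label{volume}
We have $\Vol(\rho)(\sigma)=6\,\CS_\sigma(\rho|_\Gamma)$ for all $\sigma\in\Gi$.
\end{thm}

\begin{proof}
Choose $Y$ as in the definition of $\CS_\sigma$, with one base point above $\bar x$. Both sides are multiplied by $N$ when $\sigma$ is replaced by $\sigma^N$. So we may assume that $\sigma$ is small, that $\tilde\sigma$ is the lift given by the base point, and that $h=\rho(\tilde\sigma)\equiv1\bmod\ell^6$. Computing \eqref{defvol} with a fundamental cycle $c$ of $Y$ gives
\[
\deg Y\cdot\Vol(\rho)(\sigma)=6\Phi(\rho\,b_\sigma)-6\Phi(F_h(\rho\,c)).
\]
The series $h^t=\sum\binom ti(h-1)^i$ lies in $K(E\{t\})$, and $\rho_t=h^t\rho h^{-t}$ by the identity principle. Put $f(t)=\Phi(F_{h^t}(\rho\,c))$. Then $f(0)=0$, because $\Phi$ vanishes on degenerate simplices. By Lemma \ref{identities},
\[
f'(t)=\Theta_{\partial_t}(\rho_tc-\rho\, c)=\Theta_{\partial_t}(\rho_tc).
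\]
So $\Phi(F_h(\rho\,c))=f(1)$ is the integral in \eqref{action}, and the theorem follows.
\end{proof}

\begin{cor}\label{question}
Assume $(*)$. Let $V_\sigma$ be the potential of \cite[\S6.3]{P}, normalized to vanish at the origin $0\in\cD$. Then $V_\sigma=\pm(\CS_\sigma-\CS_\sigma(0))$. In particular, at every point $\mathbf x$ given by a representation $\rho_{\mathbf x}$ of $\pi_1(X)$,
\[
V_\sigma(\mathbf x)=\pm\Big(\tfrac16\Vol(\rho_{\mathbf x})(\sigma)-\CS_\sigma(0)\Big).
\]
The sign depends only on the conventions for the Galois action and for Poincar\'e duality.
\end{cor}

\begin{proof}
The flow of \cite{P} and ours both interpolate powers of $\sigma^{\pm1}$. So the vector field of \cite{P} is $\pm[\xi_\sigma]$ at each classical point. The symplectic form on $\cD$ is the cup product pairing $\pm\omega$, by \cite[\S5.5]{P}. Theorem \ref{main} (2) now gives $dV_\sigma=\pm d\CS_\sigma$ on the polydisk $\cD$.
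\end{proof}

\subsection{Affine curves}
We now allow $X$ to have cusps.

\begin{thm}\label{affine}
Let $\rho:\pi_1(X)\to\GL_d(E)$ be a representation. Then $\sigma\mapsto6\,\CS_\sigma(\rho|_\Gamma)$ is a continuous $G_k$-equivariant homomorphism $\Gi\to E(-1)$. It is the restriction of a unique class $\Vol(\rho)\in\rH^1(k,E(-1))$.
\end{thm}

\begin{proof}
Choose $Y$ and bases of the fibers at the objects of $\Pi$ so that $\rho:\Pi\to K(E)$. Let $U\subset\Gi$ be an open normal subgroup of small elements that act on these fibers by matrices $\equiv1\bmod\ell^6$. This action is a homomorphism $\sigma\mapsto h_\sigma$ to gauge transformations, with $\rho\circ\sigma=h_\sigma\cdot\rho$. In particular $h_\sigma$ fixes $\rho|_\Lambda$.

Let $g\equiv1\bmod\ell^4$ be a gauge transformation, over a Banach $E$-algebra, that fixes $\rho|_\Lambda$. Then $g_s=1+s(g-1)$ also fixes $\rho|_\Lambda$. Put
\[
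J(g)=\int_0^1\Theta_{\partial_s}((g_s\cdot\rho)\,c)\,ds .
\]
For an $E$-linear derivation $D$, Lemma \ref{identities} and \eqref{vanish} show that $\partial_s\Theta_D$ and $D\Theta_{\partial_s}$ agree on $(g_s\cdot\rho)c$. Hence $DJ(g)=\Theta_D((g\cdot\rho)c)$.

For $\sigma,\tau\in U$, the flow of $\rho\circ\sigma$ under $\tau$ is $(h_\sigma h_\tau^t)\cdot\rho$. Taking $g=h_\sigma h_\tau^t$ and $D=\partial_t$, we get
\[
\cs(c,\tau;\rho\circ\sigma)=\Phi(\rho\,\sigma b_\tau)-J(h_{\sigma\tau})+J(h_\sigma).
\]
The case $\sigma=1$ reads $\cs(c,\tau;\rho)=\Phi(\rho\,b_\tau)-J(h_\tau)$. We may take $b_{\sigma\tau}=b_\sigma+\sigma b_\tau$. With Proposition \ref{local} (4) this gives
\[
\cs(c,\sigma\tau;\rho)=\cs(c,\sigma;\rho)+\cs(c,\tau;\rho\circ\sigma)=\cs(c,\sigma;\rho)+\cs(c,\tau;\rho).
\]
So our map is a homomorphism on $U$. It is equivariant by Theorem \ref{main} (1). An invariant homomorphism $U\to E$ extends uniquely to a homomorphism on $\Gi$, and the extension is our map because $\CS_{\sigma^n}=n\CS_\sigma$. The last assertion follows from inflation-restriction, since $E(-1)$ has no higher cohomology over $\mathrm{Gal}(k_\infty/k)$.
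\end{proof}

\section{Arithmetic local systems}

Here we determine the common critical locus over finitely generated fields of characteristic zero. In \S\S\ref{weights} and \ref{frob}, $k$ is a number field and $\sG=\GL_d$.

\subsection{Weights}\label{weights}
Fix a Galois cover $Y$. Enlarge $k$ so that $\bar x$ is rational and $G_k$ acts on $\Gamma_Y$. Let $v$ be a place of good reduction for $X$, its cusps and $\bar x$, whose residue field $\F_q$ has characteristic $p\nmid\ell\deg Y$. Specialization is an isomorphism on prime-to-$p$ quotients \cite[XIII]{SGA}. So $\Gamma_Y$ is a quotient of $\pi_1(X_{\bar v})$, compatibly with the inertia groups at the cusps and with a geometric Frobenius $\Fr\in G_k$. We have $\chi(\Fr)=q^{-1}$. We use the following fact.

\begin{itemize}
\item[(W)] Let $V,V'$ be absolutely irreducible $\ell$-adic representations of $\Gamma_Y$ whose classes are fixed by $\Fr^n$. They extend to lisse sheaves on $X_v\otimes\F_{q^n}$ that are pure of weight $0$ \cite[VII.6, VII.7]{La}. Hence $\rH^1(X_{\bar v},\Hom(V,V'))$ has weights $\ge1$, and its subspace $\rH^1_!$ is pure of weight $1$ \cite[3.2.3, 3.3.5]{D1}.
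\end{itemize}

\begin{prop}\label{generic}
Let $\rho:\pi_1(X)\to\GL_d(E)$ be absolutely irreducible on $\Gamma$, and put $W=\rH^1_!(\bar X,\End\rho)$. There is an open subgroup $U\subset\Gi$ in which the elements with no root of unity as an eigenvalue on $W$ form a dense open subset of full Haar measure. In particular $W^{\Gi}=0$.
\end{prop}

\begin{proof}
We may enlarge $k$. Choose $Y$ so that $\rho|_\Gamma$ factors through $\Gamma_Y$. Its adjoint cocycles then also factor through $\Gamma_Y$, so $W$ is pure of weight $1$ for $\Fr$ by (W).

At a place above $\ell$, a geometrically irreducible local system is de Rham after a twist by a Galois character \cite[Theorem 1]{Pe}. So $\End\rho$ is de Rham there. The cohomology of a de Rham local system on a smooth variety is de Rham \cite[Theorem 1.1]{DLLZ}. Hence $W$ is Hodge--Tate.

Regard $W$ as a $\Q_\ell$-vector space, and let $\fh$ be the Lie algebra of the image of $G_k$ in $\GL(W)\times\Z_\ell^\times$. Write $d\chi:\fh\to\Q_\ell$ for the second projection. Its kernel is the Lie algebra of the image of $\Gi$. It suffices to show that the polynomial $\det(x|W)$ is not identically zero on $\ker d\chi$. For then its zero set is closed of measure zero, and we can take for $U$ a small subgroup on which the logarithm is defined.

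Suppose it is identically zero. Let $\mathfrak t$ be a Cartan subalgebra of $\fh_C=\fh\otimes\mathbb C_\ell$. Since $\fh_C=\mathfrak t+[\fh_C,\fh_C]$, the form $d\chi$ is non-zero on $\mathfrak t$. On $\mathfrak t$ the determinant is the product of the weights of $W$, which are linear forms. So one weight equals $a\,d\chi$, for some $a\in\mathbb C_\ell$. The polynomial
\[
x\mapsto\det(x-a\,d\chi(x)\mid W)
\]
is invariant under elementary automorphisms of $\fh_C$ and vanishes on $\mathfrak t$. The conjugates of $\mathfrak t$ under these automorphisms are Zariski dense \cite[\S3]{Bo}. So the polynomial vanishes on $\fh_C$.

By Sen's theorem \cite{Se}, $\fh_C$ contains the operator that defines the Hodge--Tate grading of $W\oplus\Q_\ell(1)$. Its eigenvalues are integers and $d\chi$ takes the value $1$ on it. Hence $a\in\Z$. Now evaluate the polynomial at $\log\Fr$. We find an eigenvalue $\mu$ of $\Fr$ on $W$ with $\log\mu=-a\log q$. Then $\mu q^a$ is a root of unity, so $\mu$ has even weight. This is a contradiction.
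\end{proof}

\subsection{Fixed points of Frobenius}\label{frob}
Fix a residual determinant of dimension $d$ on $\Gamma_Y$, in the sense of Chenevier, which is invariant under $G_k$. Let $R^u$ be its universal deformation ring over $\cO$. We use the following facts from \cite[\S\S2, 3]{Ch} and \cite[Proposition 3.6]{WE}.

The ring $R^u$ is complete, local and Noetherian. It is topologically generated by the coefficients of the characteristic polynomials of the elements of $\Gamma_Y$. Its $\bar\Q_\ell$-points are the semisimple representations with the given reduction. The universal determinant factors through the Cayley--Hamilton quotient $\cE$ of $R^u[\![\Gamma_Y]\!]$. This is a finite $R^u$-module with its adic topology, and it is an Azumaya algebra of degree $d$ over the open locus of absolutely irreducible points. The group $G_k$ acts continuously on $R^u$, and semilinearly on $\cE$.

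\begin{lemma}\label{fixed}
Assume $\ell$ is odd. For $n\ge1$ let $I_n\subset R^u$ be the ideal generated by all $\Fr^n(f)-f$. Then $R^u/I_n$ is finite over $\cO$, and $(R^u/I_n)[1/\ell]$ is a product of fields.
\end{lemma}

\begin{proof}
If $R^u/I_n$ is not finite over $\cO$, it has a local homomorphism with infinite image to $\F'[\![t]\!]$, for a finite field $\F'$ of characteristic $\ell$. Consider the finite dimensional algebra $\cE\otimes_{R^u}\F'(\!(t)\!)$. The group $\Gamma_Y$ acts on it by left multiplication, and $\Fr^n$ acts linearly. Together they give a continuous representation of $\pi_1(X_v\otimes\F_{q^n})$.

By de Jong's conjecture \cite{dJ}, proved for odd $\ell$ in \cite{Ga}, any such representation over $\F'(\!(t)\!)$ has finite image on the geometric fundamental group. So the roots of all characteristic polynomials are roots of unity, and their coefficients lie in $\F'$. Then $R^u$ has finite image, a contradiction.

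It remains to show that every $\cO$-homomorphism $R^u/I_n\to L[\epsilon]/(\epsilon^2)$, with $L/E$ finite, has image in $L$. Let $M$ be the $L$-span of $\Gamma_Y$ in $\cE\otimes_{R^u}L[\epsilon]/(\epsilon^2)$. This is a finite dimensional algebra on which $\Fr^n$ acts. The trace $T:M\to L[\epsilon]/(\epsilon^2)$ is $\Fr^n$-invariant. Let $\fN$ be the radical of $M$. After enlarging $L$ and replacing $n$ by a multiple, we have $M/\fN=\prod\End(V_i)$ with each $V_i$ fixed by $\Fr^n$. Then, equivariantly,
\[
\fN/\fN^2\simeq\bigoplus_{i,j}\Ext^1_M(V_i,V_j)^\vee\otimes\Hom(V_i,V_j),
\]
and $\Ext^1_M(V_i,V_j)$ embeds in $\rH^1(X_{\bar v},\Hom(V_i,V_j))$. By (W), $\fN/\fN^2$ has negative weights. Therefore so does $\fN$, and $T$ vanishes on $\fN$.

It follows that $T=\sum_iT(e_i)\tr_{V_i}$, where $e_i\in M$ is an idempotent lifting a projector of rank one in $\End(V_i)$. For a determinant over a local ring, the trace of an idempotent is an integer. So $T$ has values in $L$. By Newton's identities the characteristic polynomials have coefficients in $L$, as required.
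\end{proof}

\subsection{Descent from the cyclotomic extension}

\begin{thm}\label{arith}
Let $k$ be finitely generated over $\Q$ and let $\ell$ be odd. For a semisimple $\rho:\Gamma\to\sG(E)$, the following are equivalent:
\begin{itemize}
\item[a)] $\rho$ extends to $\pi_1(X_{k'})$ for a finite extension $k'$ of $k$;
\item[b)] $\rho$ is quasi-unipotent at the cusps, and extends to $\pi_1(X_{k'})$ for a finite extension $k'$ of $k_\infty$;
\item[c)] $\rho$ is quasi-unipotent at the cusps, and is a critical point of $\CS_\sigma$ for all $\sigma\in\Gi$.
\end{itemize}
\end{thm}

\begin{proof}
Grothendieck's monodromy theorem shows that (a) implies (b). Theorem \ref{main} shows that (b) and (c) are equivalent. Assume (b). By Proposition \ref{orbit}, we must show that $\rho$ has a finite $G_k$-orbit. Condition (a) of that proposition is the same for $\sG$ and for $\GL_d$, since $\fg$ is a direct summand of $\mathfrak{gl}_d$. So we may take $\sG=\GL_d$. Enlarging $E$ and passing to constituents, we may take $\rho$ absolutely irreducible.

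\smallskip
1) Suppose $k$ is a number field. Choose $Y$ so that $\rho$ factors through $\Gamma_Y$. Choose $e\geq1$ so that $\rho(\gamma)^e$ is unipotent for every $\gamma$ in an inertia group, and let $E$ contain the $e$-th roots of unity. Enlarge $k$ so that $\Gi$ fixes the class of $\rho$ and $G_k$ fixes its residual determinant. Let $R^u$ be as in \S\ref{frob}.

Let $Z\subset\Spec R^u[1/\ell]$ be the closed subset defined by the following conditions: $\sigma f=f$ for all $f\in R^u$ and $\sigma\in\Gi$, and $\gamma^e$ has characteristic polynomial $(T-1)^d$ for all $\gamma$ in the inertia groups. It is $G_k$-stable and contains $\rho$. Choose an irreducible component through $\rho$, and let $R$ be the image of $R^u$ in its function field. This is a complete local domain, flat over $\cO$. After enlarging $k$ once more, $G_k$ acts on $R$, and $\Gi$ acts trivially. It suffices to show that $R[1/\ell]$ is a finite extension of $E$, because the orbit of $\rho$ consists of $\bar\Q_\ell$-points of $R$.

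Only finitely many conjugacy classes of $\GL_d$ have unipotent $e$-th power. So there is a non-zero $f\in R$ such that, on $\Spec R[1/\ell f]$, all points are absolutely irreducible and the monodromy at each cusp stays in one class. Choose $v$ as in \S\ref{weights}. By Lemma \ref{fixed} and Proposition \ref{periodic}, there is an $n$ with $f\notin I_nR[1/\ell]$. The ring $(R/I_nR)[1/\ell]$ is a product of fields, again by Lemma \ref{fixed}. Hence there is a $\bar\Q_\ell$-point $z$ of $R$ which is fixed by $\Fr^n$ and has $f(z)\ne0$.

The stabilizer of $z$ in $G_k$ is closed and contains $\Gi$ and $\Fr^n$. It is therefore open, since $\chi(\Fr)=q^{-1}$ has infinite order. By Proposition \ref{orbit}, we may assume, after enlarging $k$, that the irreducible representation $\rho_z$ extends to $\pi_1(X)$.

Since $\cE$ is Azumaya near $z$, the tangent space of $\Spec R[1/\ell]$ at $z$ embeds equivariantly in $\rH^1(\bar X,\End\rho_z)$. Its image lies in $\rH^1_!$. Indeed, \'etale locally near $z$ the monodromy at a cusp is a morphism from a reduced scheme to $\GL_d$ with image in one conjugacy class, and so it factors through that class. Now $\Gi$ acts trivially on the tangent space, which is therefore zero by Proposition \ref{generic}. As $R[1/\ell]$ is a Noetherian domain, it equals the residue field of $z$. This proves the theorem for number fields.

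\smallskip
2) In general, enlarge $k$ and spread out $X$, its completion and $\bar x$ over a smooth connected $\Q$-variety $S$ with function field $k$, in such a way that the cusps are \'etale over $S$. Then $G_k$ acts on $\Gamma$ through its quotient $\pi_1(S)$. For a closed point $s$, specialization identifies $\Gamma$ with $\pi_1(X_{\bar s})$, compatibly with $G_{k(s)}\to\pi_1(S)$.

By hypothesis, the class of $\rho$ is fixed by an open subgroup $U_1$ of $\ker(\chi|_{\pi_1(S)})$, which we can take normal in $\pi_1(S)$. By step (1) for $X_s$, it is also fixed by an open subgroup $U_2$ of $G_{k(s)}$. Since $\chi(U_2)$ is open in $\Z_\ell^\times$, the subgroup generated by $U_1$ and the image of $U_2$ has finite index in $\pi_1(S)$.
\end{proof}

\begin{Remark}
Quasi-unipotence cannot be omitted, since $\Gi$ fixes every character of $\pi_1(\mathbb G_{m,\bar k})$. The theorem also fails over finite fields. There $\Gi$ has order prime to $\ell$, so every local system is a common critical point.
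\end{Remark}

\subsection{Milnor fibers}
Assume $(*)$, and let $\mathbf x\in\cD$ be given by a $\Z_\ell$-local system $\mathscr F$ on $X$ of rank $d>1$. Put $m=\dim\cD$. The invariant $\lambda(\mathscr F,\sigma)$ of \cite[\S6.4]{P} is $(-1)^m(1-\mathrm{eu})$, where $\mathrm{eu}$ is the Euler characteristic of the Milnor fiber of $V_\sigma$ at $\mathbf x$.

\begin{cor}\label{morse}
Let $k$ be a number field. For $\sigma$ in a dense open subset of full measure of some open subgroup of $\Gi$, the critical point $\mathbf x$ of $V_\sigma$ is non-degenerate, and $\lambda(\mathscr F,\sigma)=1$.
\end{cor}

\begin{proof}
The tangent space at $\mathbf x$ is a Galois submodule of the space $W$ of Proposition \ref{generic}. The flow fixes $\mathbf x$ and interpolates powers of $\sigma$, so its vector field has linear part $\pm\log\sigma$ there. The Hessian of $V_\sigma$ is therefore $\pm\omega((\log\sigma)u,v)$. It is non-degenerate when no eigenvalue of $\sigma$ is a root of unity, and Proposition \ref{generic} applies.

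For such $\sigma$, the formal Morse lemma identifies the germ of $V_\sigma-V_\sigma(\mathbf x)$ with a non-degenerate quadratic form. By \cite{Be}, the Milnor fiber then has the cohomology of a sphere of dimension $m-1$. Thus $\mathrm{eu}=1+(-1)^{m-1}$.
\end{proof}

\section{Appendix: Periodic points in characteristic zero}

If $R$ is a power series ring over $\cO$, a finite fixed point scheme of an automorphism is a complete intersection, and so it is flat over $\cO$. This is how de Jong \cite{dJ} finds fixed points in characteristic zero. The proof of Theorem \ref{arith} needs a substitute for singular $R$.

\subsection{A uniform annihilator}
Let $(R,\fm)$ be a complete Noetherian local domain of dimension $r+1$. There is a non-zero $\kappa\in R$ such that
\begin{equation}\label{colon}
\kappa\cdot\big((z_1,\dots,z_r):z_{r+1}\big)\subset(z_1,\dots,z_r)
\end{equation}
for every system of parameters $z_1,\dots,z_{r+1}$. Indeed, the annihilators of the modules $\rH^i_\fm(R)$, $i\le r$, are non-zero, and any element of their product satisfies \eqref{colon} \cite[Theorem 8.1.1, Corollary 8.1.4]{BH}.

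\subsection{Ideals of periodic points}

\begin{prop}\label{periodic}
Let $R$ be a complete Noetherian local domain, flat over $\cO$ and with the same residue field. Let $\phi$ be an $\cO$-automorphism of $R$, and let $I_n$ be the ideal generated by all $\phi^n(g)-g$. Suppose that $R/I_n$ is finite over $\cO$ for all $n\geq1$. Then no non-zero $f\in R$ lies in $I_nR[1/\ell]$ for all $n$.
\end{prop}

\begin{proof}
Write $R=\cO[\![x_1,\dots,x_m]\!]/\mathfrak p$ and $\dim R=r+1$. Apply the Jacobian criterion at a regular closed point of $\Spec R[1/\ell]$. After reordering the variables, we find $g_{r+1},\dots,g_m\in\mathfrak p$ such that
\[
J=\det(\partial g_i/\partial x_l)_{i,l>r}\ne0\quad\text{in }R .
\]
Fix $j\ge1$. Since $R/\fm^j$ is finite, there is an $n$ with $I_n\subset\fm^j$. The elements $y_l=\phi^n(x_l)-x_l$ generate $I_n$.

By hypothesis, $\fm^jI_n$ lies in no non-maximal prime that contains $\ell$. By prime avoidance we can therefore choose successively
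\[
z_i\in y_i+\fm^jI_n\qquad(1\le i\le r)
\]
so that $\ell,z_1,\dots,z_r$ is a system of parameters. For $i\le r$ write $z_i=\sum_lM_{il}y_l$ with $M_{il}\equiv\delta_{il}\bmod\fm^j$. For $i>r$, Taylor's formula gives
\[
0=g_i(x+y)-g_i(x)=\sum_lM_{il}y_l,\qquad M_{il}\equiv\partial g_i/\partial x_l\bmod\fm^j .
\]
The $m\times m$ matrix $M$ satisfies $\det M\equiv J\bmod\fm^j$. By Cramer's rule, $(\det M)\,I_n\subset(z_1,\dots,z_r)$.

Now suppose that $f$ lies in all the ideals $I_nR[1/\ell]$. Then $\ell^af\det M\in(z_1,\dots,z_r)$ for some $a\ge1$. Applying \eqref{colon} with $z_{r+1}=\ell^a$ gives
\[
\kappa f\det M\in(z_1,\dots,z_r)\subset\fm^j .
\]
Hence $\kappa fJ\in\fm^j$. Neither $\kappa$ nor $J$ depends on $j$. So $\kappa fJ=0$, and $f=0$.
\end{proof}

\end{document}
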